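\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Effective generation of jets]{Effective generation of jets for adjoint bundles---failure of additive bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20; Secondary 14E20, 14A20.}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thm-a}{Theorem}[subsection]
\newtheorem{lem-a}[thm-a]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}
\newtheorem{say-a}[thm-a]{}

\begin{document}

\begin{abstract}
Let $L$ be an ample divisor on a smooth projective $n$-fold $X$. Then $K_X+mL$ is free for $m\geq n+1$, and Fujita conjectured that it is very ample for $m\geq n+2$. We show that no bound of the form $n+f(k)$ holds for jets of order $k\geq 2$. For infinitely many $n$, we construct $(X,L)$ such that $K_X+(kn+1)L$ does not generate $k$-jets.
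\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the additive form of Fujita's bounds breaks down at jets of order two, by a margin which grows linearly with the dimension. Our main result is the following.

\begin{thm}[Adjoint bundles which do not generate jets]\label{main}
Let $n\geq 2$ and $k\geq 1$ be integers, and put $m=kn+1$. Then there are a smooth projective variety $X$ of dimension $n$, an ample Cartier divisor $L$ with $L^n=1$, a torsion Cartier divisor $P$, and a point $x\in X$ such that
\[
K_X+mL+P
\]
does not generate $k$-jets at $x$. If $m$ has no prime factor $\leq n+1$, then we can take $P=0$. This is the case when $k\geq 2$ and $m$ is prime.
\end{thm}

Let $m(n,k)$ be the least $m_0$ such that $K_X+mL$ generates $k$-jets at every point for all $m\geq m_0$, all smooth projective $n$-folds $X$, and all ample Cartier divisors $L$. We put $m(n,k)=\infty$ if no such $m_0$ exists.

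\begin{cor}\label{cor}
Let $k\geq 2$. Then $m(n,k)\geq kn+2$ whenever $n\geq 2$ and $kn+1$ is prime, and
\[
\liminf_{n\to\infty}\frac{m(n,k)}{n}\geq k.
\]
In particular, there is no constant $c$ with $m(n,2)\leq n+c$ for all $n$.
\end{cor}

\begin{rem}\label{rem-limits}
We do not settle Fujita's very ampleness conjecture. For $k=1$, our examples attain the conjectural bound but do not violate it. We also prove no upper bound for $m(n,k)$, not even its finiteness.
\end{rem}

The effective base point free theorem of Koll\'ar \cite{kollar}, extended to log canonical pairs by Fujino \cite{fujino}, gives a free multiple of a nef Cartier divisor with an explicit but very large bound. For adjoint divisors on smooth varieties, Fujita \cite{fujita} predicted the optimal bounds: $n+1$ for freeness and $n+2$ for very ampleness. After the quadratic bound of Angehrn--Siu \cite{as} and the linear bound of Han \cite{han}, the first prediction was proved in a recent preprint. We quote it for comparison only.

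\begin{thm}[{\cite{openai}}]\label{free}
We have $m(n,0)=n+1$ for every $n\geq 1$.
\end{thm}

It is natural to ask what happens for higher jets (see \cite{bs}). If $L$ is very ample, then $m\geq n+k+1$ suffices, by the vanishing theorem on the blow-up at a point. The jet version of Fujita's conjecture also holds for toric varieties \cite{gz}. On the other hand, Miranda's surfaces with small Seshadri constants \cite[Example 5.2.1]{laz} show that, for fixed $n\geq 2$, no bound linear in $k$ is possible. These examples concern large $k$ in a fixed dimension, and they leave room for a bound $n+f(k)$. Corollary \ref{cor} excludes this. Thus the coefficient of $n$ is one for $k=0$, is conjecturally one for $k=1$, and is at least $k$ in general. For the failure of the additive bound for syzygies, see \cite{mukai}.

The obstruction is a curve $C\subset X$ with $L\cdot C=1$ whose germ at $x$ is the union of the $n$ coordinate axes. It is easy to find such a curve on an orbifold: we take a quotient of a cone over $(\mathbb P^1)^n$, in which the symmetric group identifies the axes. The difficulty is to pass to a {\em{smooth variety}}, on which $L$ is {\em{Cartier}}. Kresch and Vistoli \cite[Theorem 2.1]{kv} construct smooth finite covers of orbifolds as general complete intersections in projective bundles. However, the given point then has many preimages, and the obstruction is lost. We adapt their method so that the degree of the cover equals the order of the stabilizer of that point. The last step of our construction is a relative form of the Godeaux--Serre construction \cite{serre}.

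The paper is organized as follows. Section \ref{sec2} contains the proofs. Subsection \ref{sub1} gives the form of the Kresch--Vistoli method that we need. In Subsection \ref{sub2}, we define the orbifold and construct its cover. In Subsection \ref{sub3}, we deduce Theorem \ref{main} by a trace argument. Section \ref{sec3} is an appendix on standard properties of quotient stacks.

\begin{notation}
The ground field is $\mathbb C$. A Cartier divisor $D$ {\em{generates $k$-jets}} at $x$ if the map
\[
H^0(X,\mathcal O_X(D))\to \mathcal O_X(D)\otimes \mathcal O_X/\mathfrak m_x^{k+1}
\]
is surjective.

Throughout, $G$ is the product of $\mathbb C^*$ and a finite group. By an {\em{orbifold}} we mean a quotient stack $\mathcal X=[Z/G]$ which is proper and has a projective coarse moduli space, where $Z$ is a smooth equidimensional quasi-projective scheme on which $G$ acts with finite stabilizers. Points are closed points, and $G_y$ is the stabilizer of $y\in \mathcal X$. Vector bundles on $\mathcal X$ are $G$-equivariant vector bundles on $Z$. For a character $\psi$ of $G$, the sections of the line bundle $\mathcal O(\psi)$ are the functions $f$ on $Z$ with $f(gz)=\psi(g)f(z)$.

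We write $H$ for the pull-back to $\mathcal X$ of an ample line bundle on the coarse moduli space, and $\mathbb P(\mathcal E)$ for the bundle of {\em{lines}} in a vector bundle $\mathcal E$.
\end{notation}

\section{Adjoint bundles which do not generate jets}\label{sec2}

We fix $n\geq 2$ and put $\kappa=(n+1)!$.

\subsection{Modified covering method after Kresch and Vistoli}\label{sub1}

In this subsection, we construct smooth finite covers of an orbifold whose fibers over finitely many points are prescribed.

\begin{say-a}\label{setup}
Let $\mathcal X$ be an orbifold of dimension $n$, let $\Sigma\subset \mathcal X$ be a finite set, and put $\mathcal X^\circ=\mathcal X\setminus \Sigma$. Let $\mathcal E$ be a vector bundle of rank $q+1$ on $\mathcal X$. For $1\leq i\leq q$, we fix a positive integer $d_i$ and a character $\psi_i$ of $G$. For $y\in \mathcal X$, let $F_i(y)$ be the space of forms $f$ of degree $d_i$ on $\mathcal E_y$ such that
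\[
f(g\xi)=\psi_i(g)f(\xi)\qquad (g\in G_y,\ \xi\in \mathcal E_y).
\]
Let $\mathcal B$ be a closed substack of $\mathbb P(\mathcal E)|_{\mathcal X^\circ}$. We assume the following conditions.
\begin{itemize}
\item[(a)] For each $y\in\Sigma$, there are $f_i\in F_i(y)$, $1\leq i\leq q$, which define a finite reduced subscheme $S_y\subset \mathbb P(\mathcal E_y)$.
\item[(b)] If $y\in \mathcal X^\circ$ and $T\subset \mathbb P(\mathcal E_y)$ is an irreducible subvariety with $\dim T\geq q+1-i$, then the restriction of $F_i(y)$ to $T$ has dimension $>n$.
\item[(c)] For all $i$ and all $y\in \mathcal X^\circ$, the base locus of $F_i(y)$ lies in $\mathcal B$. There are more than $\dim \mathcal B$ indices $i$ such that $F_i(y)$ is base point free for every $y\in \mathcal X^\circ$.
\end{itemize}
\end{say-a}

\begin{lem-a}\label{bertini}
In the situation of {\em{\ref{setup}}}, there is a smooth closed substack $\mathcal X'\subset \mathbb P(\mathcal E)$ with the following properties.
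\begin{itemize}
\item[(1)] The morphism $\mathcal X'\to \mathcal X$ is finite and flat of degree $d_1\cdots d_q$.
\item[(2)] It is \'etale over each $y\in \Sigma$, and its fiber over $y$ is isomorphic to $S_y$ as a $G_y$-set.
\item[(3)] $\mathcal X'$ is disjoint from $\mathcal B$.
\end{itemize}
\end{lem-a}

\begin{proof}
For $\nu\gg 0$, we put
\[
A=\bigoplus_{i=1}^q H^0\bigl(\mathcal X,\Sym^{d_i}\mathcal E^\vee\otimes \mathcal O(\psi_i)\otimes H^\nu\bigr).
\]
By Lemma \ref{ap1}, the evaluation map $A\to \bigoplus_i F_i(y)$ is surjective for every $y$. Let $\mathcal X'$ be the zero locus of a general element of $A$.

Let $y\in \Sigma$. The tuples in $\bigoplus_i F_i(y)$ which define a finite reduced scheme form an open set. It is non-empty by (a), and it is connected. Over this set, the zero schemes form a finite \'etale family with a fiberwise action of $G_y$. So they are all isomorphic to $S_y$ as $G_y$-sets. Together with the Jacobian criterion, this gives (2). In particular, $\mathcal X'$ is smooth over $\Sigma$.

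Let $y\in \mathcal X^\circ$. Suppose that $(f_1,\ldots,f_q)$ has infinitely many zeros in $\mathbb P(\mathcal E_y)$. Then, for some $i$, the forms $f_1,\ldots,f_{i-1}$ define a scheme of pure dimension $q+1-i$, and $f_i$ vanishes on one of its irreducible components. By (b), such tuples form a set of codimension $>n$. Lemma \ref{ap2} now shows that all fibers of $\mathcal X'\to \mathcal X$ are finite.

By (c), vanishing at a given point of $\mathcal B$ imposes more than $\dim \mathcal B$ linear conditions on $A$. So Lemma \ref{ap2} gives (3). Over $\mathcal X^\circ$ and outside $\mathcal B$, all $q$ linear systems are base point free. By Bertini's theorem, applied on a smooth atlas, $\mathcal X'$ is smooth of dimension $n$ there.

A finite morphism between smooth stacks of the same pure dimension is flat, and its degree is given here by B\'ezout's theorem. This proves (1).
\end{proof}

The next lemma will be used to check (b) and (c).

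\begin{lem-a}\label{inv}
Let $W$ be a representation of a finite group whose order divides $n!$. Then the invariant forms of degree $\kappa$ have no common zero on $\mathbb P(W)$. Their restriction to any irreducible subvariety $T$ of positive dimension has dimension $>n$.
\end{lem-a}

\begin{proof}
Given a non-zero vector, we choose a linear form which vanishes nowhere on its orbit. A power of the product of its translates is an invariant of degree $n!$ which is non-zero at that vector. So the invariants of degree $n!$ have no common zero, and they define a finite morphism on $\mathbb P(W)$. Hence two of them, say $f$ and $f'$, have non-constant ratio on $T$. The $n+2$ invariants $f^j(f')^{n+1-j}$ have degree $\kappa$ and are linearly independent on $T$.
\end{proof}

\subsection{The orbifold and its cover}\label{sub2}

\begin{say-a}\label{orb}
We put
\[
p=2n,\qquad \rho=(n+1)^2,\qquad r=\kappa^{p+\rho},\qquad N=(n+1)!\,r.
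\]
Let $U\subset \mathbb C^{2^n}$ be the cone over the Segre embedding of $(\mathbb P^1)^n$, with its vertex removed. Its points $u=(u_I)_{I\subset\{1,\ldots,n\}}$ are given by
\[
u_I=\prod_{j\notin I}a_j\prod_{j\in I}b_j,\qquad (a_j,b_j)\in \mathbb C^2\setminus\{0\}.
\]
The group $G=\mathbb C^*\times \mu_r\times S_n$ acts on $U$ as follows: for $g=(\lambda,\zeta,\sigma)$,
\begin{equation}
(gu)_{\sigma(I)}=\lambda^{n+1-|I|}\,\zeta\, u_I.
\end{equation}
We regard $\lambda$, $\zeta$ and $\sgn=\sgn(\sigma)$ as characters of $G$. We put $\mathcal P=[U/G]$.

The coefficients $e_i=\sum_{|I|=i}u_I$ of $\prod_j(a_j+b_jt)$ identify $U/S_n$ with $\mathbb C^{n+1}\setminus\{0\}$, and $e_i$ is a section of $\mathcal O(\lambda^{n+1-i}\zeta)$. So the coarse moduli space of $\mathcal P$ is a finite quotient of the weighted projective space $\mathbb P(n+1,n,\ldots,1)$. Thus $\mathcal P$ is an orbifold of dimension $n$, and some positive power of $\mathcal O(\lambda)$ is the pull-back of an ample line bundle on its coarse moduli space.
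\end{say-a}

\begin{say-a}\label{stab}
We compute the stabilizers. For $0\leq i\leq n$, let $y_i\in \mathcal P$ be the point represented by the $u_I$-axis with $|I|=i$. We put $\Sigma=\{y_0,\ldots,y_n\}$. Then
\begin{equation}
G_{y_i}=A_i\times S_I\times S_{I^c},\qquad A_i=\{(\lambda,\zeta)\mid \lambda^{n+1-i}\zeta=1\},
\end{equation}
where $S_I$ and $S_{I^c}$ permute $I$ and its complement. The character $\lambda$ identifies $A_i$ with $\mu_{(n+1-i)r}$. In particular, $\Gamma=G_{y_0}$ has order $N$.

If $u$ does not lie over $\Sigma$, then $a_jb_j\neq 0$ for some $j$. Hence $u_I$ and $u_{I\cup\{j\}}$ are both non-zero for some $I\not\ni j$. If $(\lambda,\zeta,1)$ fixes $u$, this forces $\lambda=\zeta=1$. Therefore,
\begin{equation}\label{inj}
G_y\to S_n \ \text{is injective for every}\ y\in \mathcal P\setminus \Sigma.
\end{equation}
In particular, $\lambda^\kappa$ is trivial on these stabilizers.
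\end{say-a}

The following theorem is the heart of the paper.

\begin{thm-a}\label{cover}
There are a smooth connected projective variety $X$ and a finite flat morphism $\pi:X\to \mathcal P$ of degree $N$ which is \'etale over $y_0$. Exactly one point $x\in X$ lies over $y_0$.
\end{thm-a}

We prove it in two steps. The first step makes the stabilizers over $\Sigma$ cyclic and all of the same order. The second step removes all stabilizers. Let $V$ denote the permutation representation of $S_n$, and also the associated vector bundles.

\begin{lem-a}\label{step1}
There are an orbifold $\mathcal X_1$ and a finite flat representable morphism $\mathcal X_1\to \mathcal P$ of degree $(n+1)!\,\kappa^p$ with the following property. The morphism is \'etale over $\Sigma$, and the stabilizer of every point over $y_i$ is the subgroup $\mu_{\kappa^\rho}$ of $A_i$.
\end{lem-a}

\begin{proof}
Let $\mathcal E$ be the vector bundle associated with the representation of $G$ with coordinates
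\[
w,\qquad v_1,\ldots,v_n,\qquad t_0,\ldots,t_p.
\]
Here $w$ is invariant, the $v_j$ are the coordinates of $V$, and $G$ multiplies $t_j$ by $\lambda^{r/\kappa^j}$. Thus $q=n+1+p$. We apply Lemma \ref{bertini} with
\begin{align*}
d_i&=i, & \psi_i&=1 && (1\leq i\leq n+1),\\
d_{n+1+j}&=\kappa, & \psi_{n+1+j}&=\lambda^{r/\kappa^{j-1}} && (1\leq j\leq p),
\end{align*}
and with $\mathcal B=\{w=t_0=\cdots=t_p=0\}$.

We check (a) at $y_i$. Fix $I$ with $|I|=i$, and choose general constants $c_0,\ldots,c_n$. Consider the following identity of polynomials in a variable $t$:
\begin{equation}\label{poly}
\prod_{j\in I}(t-v_j)\cdot\Bigl(t\prod_{j\notin I}(t-v_j)-t_0^{\,n+1-i}\Bigr)=\prod_{\alpha=0}^n(t-c_\alpha w).
\end{equation}
Comparing coefficients gives $G_{y_i}$-invariant equations of degrees $1,\ldots,n+1$. We add the equations
\begin{equation}\label{tower1}
t_j^\kappa=t_{j-1}w^{\kappa-1}\qquad (1\leq j\leq p),
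\end{equation}
which have the required characters.

If $w=0$, then both factors on the left of (\ref{poly}) are powers of $t$, and all coordinates vanish. So we may put $w=1$. There are $(n+1)!/(n+1-i)!$ ways to choose $(v_j)_{j\in I}$ among the $c_\alpha$. Let $R(t)$ be the product of the remaining factors $t-c_\alpha$. Then (\ref{poly}) says that
\[
t_0^{\,n+1-i}=-R(0),\qquad \prod_{j\notin I}(t-v_j)=\frac{R(t)-R(0)}{t}.
\]
Since the $c_\alpha$ are general, $R(0)\neq 0$ and the last polynomial has simple roots. So there are $n+1-i$ choices for $t_0$ and $(n-i)!$ choices for $(v_j)_{j\notin I}$. Finally, (\ref{tower1}) has $\kappa^p$ solutions.

We have found $(n+1)!\,\kappa^p$ distinct points. This is the B\'ezout number, so the zero scheme is finite and reduced. At each of these points, the $v_j$ with $j\in I$ are distinct, the $v_j$ with $j\notin I$ are distinct, and all $t_j$ are non-zero. Its stabilizer is therefore the kernel of $\lambda^{r/\kappa^p}=\lambda^{\kappa^\rho}$ on $A_i$.

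Next, let $y\in \mathcal P\setminus \Sigma$. By (\ref{inj}), all $\psi_i$ are trivial on $G_y$, and $w,t_0,\ldots,t_p$ are $G_y$-invariant. So $F_i(y)$ contains every form of degree $d_i$ in these variables, and its base locus lies in $\mathcal B$. By Lemma \ref{inv}, the last $p$ systems are base point free and satisfy (b). Since $\dim \mathcal B=2n-1<p$, condition (c) holds.

It remains to check (b) for $i\leq n+1$. Then $\dim T\geq p+1=2n+1$. The projection to the coordinates $(w:t_0:\cdots:t_p)$ has center of dimension $n-1$ and fibers of dimension $n$. So the image of $T$ has dimension at least $n+1$, and (b) follows.

Lemma \ref{bertini} now gives $\mathcal X_1$.
\end{proof}

Let $\Sigma_1\subset \mathcal X_1$ be the preimage of $\Sigma$. For the second step, we need a vector bundle which contains many copies of $V$ outside $\Sigma_1$ but has no invariant vectors at $\Sigma_1$.

\begin{lem-a}\label{bundle}
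There is a vector bundle $\mathcal V$ of rank $\rho$ on $\mathcal X_1$ with the following properties.
\begin{itemize}
\item[(1)] For $y\in \Sigma_1$, the representation $\mathcal V_y$ is the sum of the characters $\lambda^{\kappa^j}$, $0\leq j<\rho$.
\item[(2)] For $y\notin \Sigma_1$ and $1\neq g\in G_y$, every eigenspace of $g$ on $\mathcal V_y\oplus \mathbb C$ has codimension at least $n+1$.
\end{itemize}
\end{lem-a}

\begin{proof}
We put $b=n(n+1)=\rho-n-1$ and
\[
\mathcal G=V^{\oplus (n+1)}\oplus\bigoplus_{j=0}^{\rho-1}\mathcal O(\lambda^{\kappa^j}).
\]
Let $\varphi:\mathcal G\to (H^\nu)^{\oplus b}$ be a general homomorphism with $\nu\gg 0$. At a point $y$, it is given by $b$ invariant linear forms on $\mathcal G_y$. By Lemma \ref{ap1}, every such $b$-tuple comes from a global homomorphism.

If $y\in \Sigma_1$, then $G_y=\mu_{\kappa^\rho}$ acts trivially on $V$ and non-trivially on each of the $\rho$ line bundles. So the invariant part of $\mathcal G_y$ is $V^{\oplus(n+1)}$, which has dimension $b$, and $\varphi_y$ is an isomorphism on it.

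If $y\notin \Sigma_1$, then $\lambda^{\kappa^j}$ is trivial on $G_y$ for $j\geq 1$. So the invariant part of $\mathcal G_y$ has dimension at least $\rho-1$. The linearly dependent $b$-tuples thus have codimension at least $\rho-b=n+1$.

By Lemma \ref{ap2}, $\varphi$ is surjective everywhere. Its kernel $\mathcal V$ has rank $\rho$ and satisfies (1).

Let $y$ and $g$ be as in (2). The representation $\mathcal V_y$ is obtained from $\mathcal G_y$ by removing $b$ trivial summands. By (\ref{inj}), $g$ acts non-trivially on $V$. Hence $g$ has at least $n+1$ eigenvalues different from $1$ on $\mathcal V_y\oplus \mathbb C$, counted with multiplicity. The eigenvalue $1$ has multiplicity at least $(\rho-1)-b+1=n+1$. This proves (2).
\end{proof}

\begin{proof}[Proof of {\em{Theorem \ref{cover}}}]
We apply Lemma \ref{bertini} to $\mathcal X_1$, $\Sigma_1$ and $\mathcal E=\mathcal V\oplus \mathcal O$, with
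\[
q=\rho,\qquad d_i=\kappa,\qquad \psi_i=\lambda^{\kappa^i}\quad (1\leq i\leq \rho).
\]
Let $\mathcal B$ be the locus of points over $\mathcal X_1\setminus \Sigma_1$ which have a non-trivial stabilizer.

Let $y\in \Sigma_1$. By Lemma \ref{bundle} (1), $\mathcal E_y$ has coordinates $s_0,\ldots,s_{\rho}$ such that $s_j$ has character $\lambda^{\kappa^j}$. Here $s_\rho$ is the invariant coordinate on the summand $\mathcal O$. The equations
\[
s_{i-1}^\kappa=s_i\,s_\rho^{\kappa-1}\qquad (1\leq i\leq \rho)
\]
have the required characters and no solution with $s_\rho=0$. For $s_\rho=1$, they reduce to $s_0^{\kappa^\rho}=1$. So they define $\kappa^\rho$ reduced points, on which $G_y$ acts freely. This is (a).

Outside $\Sigma_1$, all $\psi_i$ are trivial on the stabilizers. By Lemma \ref{inv}, all $\rho$ systems are base point free and satisfy (b). By Lemma \ref{bundle} (2),
\[
\dim \mathcal B\leq n+\rho-(n+1)<\rho.
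\]
So (c) holds.

We obtain a smooth stack $X$ which is finite and flat over $\mathcal P$ of degree $(n+1)!\,\kappa^{p+\rho}=N$ and is \'etale over $\Sigma$. All stabilizers of $X$ are trivial. Hence $X$ is a smooth projective scheme (see \ref{ap0}).

The fiber over $y_0$ is a free $\Gamma$-set with $N=|\Gamma|$ elements, so it is a single orbit. Thus exactly one point $x$ lies over $y_0$. Every connected component of $X$ surjects onto $\mathcal P$ and therefore contains $x$. So $X$ is connected.
\end{proof}

\subsection{Proof of the main theorem}\label{sub3}

\begin{say-a}\label{local}
Let $\pi:X\to \mathcal P$ be as in Theorem \ref{cover}. We put $Z=X\times_{\mathcal P}U$. Then $Z\to X$ is a principal $G$-bundle, and $\varpi:Z\to U$ is a finite flat equivariant morphism of degree $N$.

On $\{u_\emptyset\neq 0\}\subset U$, we use the coordinates $u_\emptyset$ and $z_j=u_{\{j\}}/u_\emptyset$. They satisfy
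\begin{equation}\label{action}
z_{\sigma(j)}(gu)=\lambda^{-1}z_j(u).
\end{equation}
Let $D$ be a small $\Gamma$-stable polydisc around $z=0$ in the slice $\{u_\emptyset=1\}$. By Theorem \ref{cover},
\begin{equation}\label{sheets}
\varpi^{-1}(D)=\coprod_{\gamma\in \Gamma}\gamma D_0,
\end{equation}
where $D_0$ maps isomorphically onto $D$. The slice is transversal to the $G$-orbits. So $D_0\to X$ is a local isomorphism, and $z_1,\ldots,z_n$ are analytic coordinates of $X$ at $x$.

The form
\[
\Omega=u_\emptyset\, du_\emptyset\wedge dz_1\wedge\cdots\wedge dz_n
\]
extends to a nowhere vanishing form on $U$. Indeed, the substitution $z_j=1/z_j'$, $u_\emptyset=u_{\{j\}}z_j'$ preserves its shape up to sign. By (\ref{action}),
\begin{equation}\label{omega}
g^*\Omega=\lambda^{n+2}\zeta^2\sgn(\sigma)\,\Omega.
\end{equation}
\end{say-a}

The next lemma is where we use that $x$ is the {\em{only}} point over $y_0$.

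\begin{lem-a}\label{key}
Let $k\geq 1$ and $m=kn+1$, and put
\[
\mathcal M=\omega_X\otimes \pi^*\mathcal O(\lambda^m\zeta^{k+1}\sgn).
\]
There is an analytic frame of $\mathcal M$ at $x$ with the following property. If a global section of $\mathcal M$ is given by the power series $h(z)$ in this frame, and $h_j$ is the coefficient of $z_j^k$ in $h$, then
\[
h_1+\cdots+h_n=0.
\]
\end{lem-a}

\begin{proof}
Since the adjoint representation of $G$ is trivial, a section of $\mathcal M$ is the same as a regular $(n+1)$-form $\alpha$ on $Z$ with
\[
g^*\alpha=\lambda^m\zeta^{k+1}\sgn(\sigma)\,\alpha.
\]
On the \'etale locus of $\varpi$, we write $\alpha=a\cdot \varpi^*\Omega$. We use the frame given by $\varpi^*\Omega$ along $D_0$, so that $h=a|_{D_0}$. By (\ref{omega}), the function $a$ has character
\[
\theta=\lambda^{m-n-2}\zeta^{k-1}=(\lambda^{n+1}\zeta)^{k-1}\lambda^{-k}.
\]
The trace of $\alpha$ under the finite morphism $\varpi$ is a regular form on $U$. So $\Tr_\varpi\alpha=f\,\Omega$, where $f$ is a regular function on $U$ with character $\theta$. We compute the coefficient of $z_1^k$ in $f|_D$ in two ways.

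First, the ring of regular functions on $U$ is
\[
\bigoplus_{d\geq 0}H^0\bigl((\mathbb P^1)^n,\mathcal O(d,\ldots,d)\bigr).
\]
So $f=\sum_{d\geq 0} u_\emptyset^d\, f_d(z)$, where $f_d$ has degree at most $d$ in each variable. Comparing $\mathbb C^*$-weights, we see that each non-zero $f_d$ is homogeneous of degree $k+(d-k+1)(n+1)$. Thus the part of $f|_D$ of degree $k$ is $f_{k-1}$. It has degree at most $k-1$ in $z_1$, so the coefficient of $z_1^k$ is zero.

Secondly, (\ref{sheets}) gives
\[
f|_D(z)=\sum_{\gamma\in \Gamma}\theta(\gamma)\,h(\gamma^{-1}z).
\]
For $\gamma=(\lambda,\zeta,\sigma)\in \Gamma$, we have $\lambda^{n+1}\zeta=1$, and hence $\theta(\gamma)=\lambda^{-k}$. By (\ref{action}), the coefficient of $z_1^k$ in $h(\gamma^{-1}z)$ is $\lambda^kh_{\sigma^{-1}(1)}$. So the coefficient of $z_1^k$ in $f|_D$ is
\[
\sum_{\gamma\in \Gamma}h_{\sigma^{-1}(1)}=\frac{N}{n}\,(h_1+\cdots+h_n).
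\]
Comparing the two computations proves the lemma.
\end{proof}

\begin{proof}[Proof of {\em{Theorem \ref{main}}}]
For an integer $\chi$, we define $L$ and $P$ by
\[
\mathcal O_X(L)=\pi^*\mathcal O(\lambda\zeta^\chi\sgn),\qquad
\mathcal O_X(P)=\pi^*\mathcal O(\zeta^{k+1-m\chi}\sgn^{m+1}).
\]
The characters $\zeta$ and $\sgn$ have finite order. So $P$ is torsion, and $L$ is ample by \ref{orb} since $\pi$ is finite. We have $\mathcal O_X(K_X+mL+P)\simeq \mathcal M$. By Lemma \ref{key}, no global section of $\mathcal M$ has $k$-jet $z_1^k$ at $x$.

Assume that $m$ has no prime factor $\leq n+1$. Then $m$ is odd and prime to $r$. We choose $\chi$ with $m\chi\equiv k+1 \pmod r$, and we can take $P=0$.

Finally, we compute $L^n$. The sections $\pi^*e_1,\ldots,\pi^*e_n$ define divisors numerically equivalent to $nL,(n-1)L,\ldots,L$. They meet only over $y_0$, that is, only at $x$. There they are the elementary symmetric polynomials in $z_1,\ldots,z_n$, whose intersection multiplicity is $n!$. Hence $n!\,L^n=n!$, and $L^n=1$.
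\end{proof}

\begin{proof}[Proof of {\em{Corollary \ref{cor}}}]
The first assertion follows directly from Theorem \ref{main}. Replacing $(X,L)$ by its product with $(\mathbb P^1,\mathcal O(1))$ and restricting sections to a fiber, we see that $m(n+1,k)\geq m(n,k)$. By the prime number theorem for arithmetic progressions, there is an integer $n'\leq n$ such that $kn'+1$ is prime and $n'/n\to 1$ as $n\to\infty$. Then $m(n,k)\geq kn'+2$, which gives the lower limit.
\end{proof}

We end this section by locating the curve mentioned in the introduction.

\begin{say-a}
The equations $e_2=\cdots=e_n=0$ say that at most one $b_j$ is non-zero. So they define an irreducible curve in $\mathcal P$ through $y_0$. Its preimage in $X$ is a cycle of degree $(n-1)!$ with respect to $L$. Since $\pi$ is finite and flat, every component of this cycle passes through $x$. Near $x$, the cycle is the union of the $n$ coordinate axes, each with multiplicity $(n-1)!$. Therefore it has a single component $C$, and $L\cdot C=1$. The relation in Lemma \ref{key} is a relation among the Taylor coefficients along the $n$ branches of $C$.
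\end{say-a}

\section{Appendix: Quotient stacks}\label{sec3}

We collect here the standard facts on orbifolds used above.

\begin{say}\label{ap0}
Let $\mathcal X$ be an orbifold with coarse moduli space $c:\mathcal X\to Q$. In characteristic zero, $c_*$ is exact on quasi-coherent sheaves and preserves coherence (see \cite[Lemma 2.3.4]{av}). If $\mathcal X'\to \mathcal X$ is finite and representable, then the coarse moduli space of $\mathcal X'$ is finite over $Q$, and hence it is a projective scheme. If all stabilizers of $\mathcal X'$ are trivial, then $\mathcal X'$ equals its coarse moduli space.
\end{say}

\begin{lem}\label{ap1}
Let $\mathcal F$ be a vector bundle on an orbifold $\mathcal X$. For $\nu\gg 0$, the evaluation map
\[
H^0(\mathcal X,\mathcal F\otimes H^\nu)\to (\mathcal F\otimes H^\nu)_y^{G_y}
\]
is surjective for every $y\in \mathcal X$. The group $G_y$ acts trivially on $H_y$.
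\end{lem}

\begin{proof}
The last statement holds because $H$ is pulled back from $Q$. By Serre's theorem, $c_*(\mathcal F\otimes H^\nu)$ is globally generated for $\nu\gg 0$. Since $c_*$ is exact, this sheaf surjects onto the skyscraper sheaf $(\mathcal F\otimes H^\nu)_y^{G_y}$.
\end{proof}

\begin{lem}\label{ap2}
Let $\mathcal Y=[Y/G]$, where $Y$ is a scheme of finite type on which $G$ acts with finite stabilizers. Let $A$ be a finite-dimensional vector space, and let $\mathcal I\subset \mathcal Y\times A$ be a closed substack. Assume that the fiber of $\mathcal I$ over each point of $\mathcal Y$ has codimension $>\dim \mathcal Y$ in $A$. Then a general element of $A$ is not in the image of $\mathcal I$.
\end{lem}

\begin{proof}
The preimage of $\mathcal I$ in $Y\times A$ has dimension at most $\dim A$, since $\dim Y=\dim \mathcal Y+1$. Its non-empty fibers over $A$ are $G$-stable, so they have positive dimension. Hence its image has dimension less than $\dim A$.
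\end{proof}

\end{document}
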